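\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\NC}{\mathbf{\Pi}}
\newcommand{\cNC}{\widetilde{\mathbf{\Pi}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{Supercharacters, words, and a short proof\\ of the characteristic isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aguiar et al.\ proved that the superclass functions of the unitriangular groups over $\FF_q$ form a Hopf algebra, isomorphic to the symmetric functions in noncommuting variables when $q=2$ and to a colored analogue in general. We give a short proof that treats all $q$ at once. Every word determines a unitriangular matrix, and the isomorphism sends a function to the generating series of its values on these matrices. Since subwords correspond to principal submatrices, no structure constants have to be computed on either side.
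\end{abstract}

\section{Introduction}

The Frobenius characteristic carries class functions of the symmetric groups to symmetric functions, and one formula describes it on every class function \cite{Mcd}. Aguiar et al.\ \cite{AIM} discovered a counterpart for the unitriangular groups, in which supercharacters replace characters and the variables do not commute. Their map is specified on a basis, and is shown to be a Hopf isomorphism by working out the structure constants of its source and of its target. This note expresses the same map by one formula, from which the theorem can be read off.

\subsection{Unitriangular matrices}

Let $\UT_n$ be the group of $n\times n$ upper triangular matrices over $\FF_q$ with all diagonal entries $1$. Two elements $u,v$ lie in the same \emph{superclass}, written $u\sim v$, if
$$u-1=x(v-1)y\qquad\text{for some $x,y\in\UT_n$.}$$
Write $\SC_n$ for the space of complex functions on $\UT_n$ that are constant on superclasses, and put $\SC=\bigoplus_{n\geq0}\SC_n$. Inflation gives $\SC$ a product and restriction gives it a coproduct. The indicator functions $\kappa_X$ of the superclasses form a basis, indexed by set partitions whose arcs carry labels in $\FF_q^\times$.

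\subsection{Words and symmetric functions}

Let $\NC$ be the Hopf algebra of symmetric functions in noncommuting variables \cite{Wo,RS,BRRZ}. Its monomial basis element $\bm_\lambda$ is the sum of the words whose pattern of equal letters is the set partition $\lambda$. For general $q$, the letters are colored by $\FF_q^\times$, and \cite{AIM} replaces $\NC$ by a space $\NC^{(q-1)}$ spanned by certain sums $\bk_X$ of colored monomial functions. The result to be proved is the following \cite[Theorems 3.2 and 3.6, Corollary 3.3]{AIM}.

\medskip

\noindent\textbf{Theorem \ref{Main}.} \emph{For every prime power $q$, both $\SC$ and $\NC^{(q-1)}$ are Hopf algebras, and $\kappa_X\mapsto\bk_X$ is an isomorphism between them. For $q=2$ it is an isomorphism $\SC\to\NC$ taking the superclass basis to the monomial basis.}

\medskip

The idea is easiest to see for $q=2$. Given a word $w=a_1\cdots a_n$, let $U(w)\in\UT_n$ have a $1$ in position $(i,j)$ exactly when $i\leq j$ and $a_i=a_j$. Set
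$$\ch(f)=\sum_{w}f\big(U(w)\big)\,w.$$
Cutting a word in two gives the diagonal blocks of its matrix, so $\ch$ respects products. Shuffling words on disjoint alphabets gives the direct sum of their matrices, so $\ch$ respects coproducts. A single matrix identity locates the superclass of $U(w)$ and shows that $\ch$ is the map in the theorem. For general $q$, the only change is that the ones in $U(w)$ become ratios of colors.

For comparison, the proof in \cite{AIM} finds the product and coproduct of the $\kappa_X$ (Proposition 3.1 there) and of the colored monomial functions. It regroups the latter to obtain the product and coproduct of the $\bk_X$ (Proposition 3.5 there), and then matches the results. The argument below uses none of these six rules, and needs no separate check that $\NC^{(q-1)}$ is closed under the operations.

The closest later work is by Aguiar, Bergeron and Thiem \cite{ABT}. They construct a Hopf monoid in species from superclass functions, model it through the Hadamard product of the Hopf monoids of linear orders and set partitions, and deduce the relation with $\NC$. We follow them in describing inflation and restriction by principal submatrices and direct sums, but we need neither species nor a direct verification of the Hopf axioms on $\SC$. Marberg \cite{Ma} gives another construction of $\SC$ from Hopf monoids. Summing words over the fibers of a map, and obtaining a coproduct by doubling the alphabet, is the established method of polynomial realizations \cite{DHT,HNT,Pr}; the colored alphabet and the $\bk_X$ come from \cite{AIM}. What this note adds is the matrix $U(w)$ and the resulting basis-free proof, which we have not found in the literature.

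Section \ref{Background} fixes the definitions, and Section \ref{Realization} contains the proof. The classical normal form for superclasses, which is needed even to state the theorem, is proved in the appendix for completeness.

\section{Background}\label{Background}

Throughout, $[n]=\{1,\ldots,n\}$, and $S^c=[n]\setminus S$ for $S\subseteq[n]$. The group $\UT_0$ is trivial, so $\SC_0=\CC$.

\subsection{Superclasses}

The theory of superclasses of $\UT_n$ is due to Andr\'e \cite{An} and Yan \cite{Ya}; see also \cite{DI}. The supercharacters are a basis of $\SC_n$, but their values will play no role. Let $\cR_n$ be the set of strictly upper triangular $n\times n$ matrices over $\FF_q$ in which no row or column has two nonzero entries.

\begin{proposition}[Andr\'e, Yan]\label{NormalForm}
Each superclass of $\UT_n$ contains exactly one matrix $1+X$ with $X\in\cR_n$.
\end{proposition}

Let $\kappa_X$ be the indicator function of the superclass of $1+X$. Joining $i$ to $j$ whenever $X_{ij}\neq0$ splits $[n]$ into increasing paths, whose vertex sets form a set partition $\pi(X)$. Thus $X_{ij}\neq 0$ precisely when $j$ is the successor of $i$ in a block of $\pi(X)$. For $q=2$, the map $\pi$ is a bijection from $\cR_n$ to the set partitions of $[n]$.

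\subsection{Inflation and restriction}

Let $S\subseteq[n]$ have $k$ elements. For an $n\times n$ matrix $u$, let $u_S$ be the $k\times k$ principal submatrix on $S$. For square matrices $u,v$ of sizes $k,n-k$, let $u\oplus_Sv$ be the matrix with principal submatrices $u$ on $S$ and $v$ on $S^c$, and with zeros elsewhere.

The product of $f\in\SC_k$ and $g\in\SC_{n-k}$ is the inflation
\begin{equation}\label{Product}
(f\cdot g)(u)=f(u_{[k]})\,g(u_{[k]^c}),\qquad u\in\UT_n.
\end{equation}
View $\SC_k\otimes\SC_{n-k}$ as the functions on $\UT_k\times\UT_{n-k}$ that are constant on products of superclasses. The coproduct of $f\in\SC_n$ is the sum of restrictions whose component in this space is
\begin{equation}\label{Coproduct}
\Delta(f)(u,v)=\sum_{S\subseteq[n],\ |S|=k}f(u\oplus_Sv),\qquad u\in\UT_k,\ v\in\UT_{n-k}.
\end{equation}
These are the operations of \cite[Section 3.1]{AIM}. They are well defined because $u\mapsto(u_{[k]},u_{[k]^c})$ and $(u,v)\mapsto u\oplus_Sv$ are unital homomorphisms between algebras of upper triangular matrices, and preserve unitriangularity; hence they preserve $\sim$. The unit is $1\in\SC_0$ and the counit is the projection onto $\SC_0$. No Hopf axiom is assumed for $\SC$.

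\subsection{Colored symmetric functions}

We use two standard facts \cite[Section 1.4]{GR}: a connected graded bialgebra is a Hopf algebra, and a bialgebra map between Hopf algebras commutes with the antipodes.

Fix an infinite set $A$ of variables. A \emph{word} of length $n$ over $A$ is a sequence
$$w=(a_1,c_1)\cdots(a_n,c_n),\qquad a_i\in A,\quad c_i\in\FF_q^\times.$$
Its \emph{colors} are $c=(c_1,\ldots,c_n)$. Its \emph{shape} is the set partition of $[n]$ in which $i$ and $j$ share a block when $a_i=a_j$. Let $\bm_{\lambda,c}$ be the formal sum of all words with shape $\lambda$ and colors $c$. The span $\cNC$ of the $\bm_{\lambda,c}$ consists of the series of bounded degree that are invariant under permutations of $A$, so it is a connected graded algebra under concatenation. Write $\langle F,w\rangle$ for the coefficient of $w$ in $F\in\cNC$. It depends only on the shape and colors of $w$, and so makes sense for words over any set of variables.

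The coproduct of $F$ is obtained by expanding $F$ over a disjoint union $A'\sqcup A''$ of two copies of $A$, and then letting letters over $A'$ commute with letters over $A''$. In terms of coefficients, for words $w',w''$ of lengths $k,n-k$,
\begin{equation}\label{Doubling}
\langle\Delta F,w'\otimes w''\rangle=\sum_{S\subseteq[n],\ |S|=k}\langle F,w'*_Sw''\rangle,
\end{equation}
where $w'*_Sw''$ has a copy of $w'$ over $A'$ in the positions $S$, and a copy of $w''$ over $A''$ in the positions $S^c$.

This makes $\cNC$ a Hopf algebra, for the usual reasons. The right side of (\ref{Doubling}) depends only on the shapes and colors of $w'$ and $w''$, so $\Delta F\in\cNC\otimes\cNC$. Both steps in the definition of $\Delta$ preserve products. Both iterated coproducts are the expansion of $F$ over three mutually commuting copies of $A$. The constant term is a counit.

Following \cite[Section 3.2]{AIM}, for $X\in\cR_n$ put
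\begin{equation}\label{kDefinition}
\bk_X=\sum_{\substack{c\in(\FF_q^\times)^n\\ c_j/c_i=X_{ij}\text{ if }X_{ij}\neq0}}\bm_{\pi(X),c},
\end{equation}
and let $\NC^{(q-1)}\subseteq\cNC$ be the span of all the $\bk_X$. For $q=2$ there is a single color, so $\bk_X=\bm_{\pi(X)}$ and $\NC^{(1)}=\cNC=\NC$.

\section{A realization of $\SC$ on words}\label{Realization}

This section defines the characteristic map without reference to a basis and shows that it respects the operations. It then evaluates the map on the $\kappa_X$, which completes the proof.

\subsection{The characteristic map}

For a word $w=(a_1,c_1)\cdots(a_n,c_n)$, define $U(w)\in\UT_n$ by
$$U(w)_{ij}=\begin{cases}c_j/c_i,&\text{if $i\leq j$ and $a_i=a_j$,}\\0,&\text{otherwise,}\end{cases}$$
and for $f\in\SC_n$ define
\begin{equation}\label{Characteristic}
\ch(f)=\sum_{w\text{ of length }n}f\big(U(w)\big)\,w.
\end{equation}
The matrix $U(w)$ depends only on the shape and colors of $w$. Hence $\ch$ is a graded linear map $\SC\to\cNC$, and $\langle\ch(f),w\rangle=f(U(w))$ for words of length $n$ over any set of variables.

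\begin{proposition}\label{Morphism}
The map $\ch$ preserves the product, coproduct, unit and counit.
\end{proposition}

\begin{proof}
Let $w_S$ be the subword of $w$ in the positions $S$. An entry of $U(w)$ on or above the diagonal is determined by the two corresponding letters, and vanishes if their variables differ. Therefore
\begin{equation}\label{TwoRules}
U(w_S)=U(w)_S\qquad\text{and}\qquad U(w'*_Sw'')=U(w')\oplus_SU(w'').
\end{equation}
For $f\in\SC_k$, $g\in\SC_{n-k}$ and $w$ of length $n$, the first identity and (\ref{Product}) give
$$\langle\ch(f)\,\ch(g),w\rangle=f\big(U(w_{[k]})\big)\,g\big(U(w_{[k]^c})\big)=(f\cdot g)\big(U(w)\big)=\langle\ch(f\cdot g),w\rangle.$$
For $f\in\SC_n$ and $w',w''$ of lengths $k,n-k$, the second identity, (\ref{Doubling}) and (\ref{Coproduct}) give
\begin{align*}
\langle\Delta\,\ch(f),w'\otimes w''\rangle&=\sum_{|S|=k}f\big(U(w')\oplus_SU(w'')\big)\\
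&=\Delta(f)\big(U(w'),U(w'')\big)=\langle(\ch\otimes\ch)\Delta(f),w'\otimes w''\rangle.
\end{align*}
In degree zero $\ch$ is the identity of $\CC$, which settles the unit and counit.
\end{proof}

\subsection{The isomorphism}

\begin{proposition}\label{Basis}
We have $\ch(\kappa_X)=\bk_X$, and the $\bk_X$ are linearly independent.
\end{proposition}

\begin{proof}
Form $X(w)\in\cR_n$ from $U(w)-1$ by keeping only the first nonzero entry of each row. That is, $X(w)_{ij}=c_j/c_i$ if $j$ is the next position after $i$ that carries the variable $a_i$, and all other entries are zero. Definition (\ref{kDefinition}) says exactly that $\bk_X$ is the sum of the words $w$ with $X(w)=X$. Now
\begin{equation}\label{KeyIdentity}
U(w)-1=X(w)\,U(w).
\end{equation}
Indeed, if $a_i$ next occurs in position $j$, then row $i$ of either side is $c_j/c_i$ times row $j$ of $U(w)$; if $a_i$ does not occur again, then row $i$ of either side is zero. Since $U(w)\in\UT_n$, this shows that $U(w)\sim1+X(w)$. By Proposition \ref{NormalForm}, $\kappa_X(U(w))$ is $1$ if $X(w)=X$ and $0$ otherwise, so $\ch(\kappa_X)=\bk_X$.

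Distinct $\bk_X$ have no word in common. Each is nonzero, since in (\ref{kDefinition}) one may color the first element of each block freely and then solve for the other colors in order.
\end{proof}

\begin{example}
For distinct variables $a,b$ and colors $r,s,t$, the word $w=(a,1)(b,r)(a,s)(a,t)$ has
$$U(w)=\begin{pmatrix}1&0&s&t\\0&1&0&0\\0&0&1&t/s\\0&0&0&1\end{pmatrix}\qquad\text{and}\qquad X(w)=\begin{pmatrix}0&0&s&0\\0&0&0&0\\0&0&0&t/s\\0&0&0&0\end{pmatrix}.$$
\end{example}

\begin{theorem}\label{Main}
For every prime power $q$, the space $\SC$ is a Hopf algebra under \eqref{Product} and \eqref{Coproduct}, the space $\NC^{(q-1)}$ is a Hopf subalgebra of $\cNC$, and
$$\begin{array}{rccc}\ch:&\SC&\longrightarrow&\NC^{(q-1)}\\&\kappa_X&\mapsto&\bk_X\end{array}$$
is an isomorphism of graded Hopf algebras. For $q=2$, it is the isomorphism $\SC\to\NC$ with $\kappa_X\mapsto\bm_{\pi(X)}$.
\end{theorem}

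\begin{proof}
By Proposition \ref{Basis}, $\ch$ is injective with image $\NC^{(q-1)}$. By Proposition \ref{Morphism}, this image is a subbialgebra of $\cNC$, and $\ch$ identifies its operations with those of $\SC$. So $\SC$ is a bialgebra too. Both are connected and graded, hence Hopf algebras, and the antipodes are automatically preserved.
\end{proof}

The combinatorial rules on which the original proof rests can be recovered afterwards.

\begin{corollary}
For $X\in\cR_k$ and $Y\in\cR_{n-k}$ in the first formula, and $Z\in\cR_n$ in the second,
$$\kappa_X\cdot\kappa_Y=\sum_{\substack{Z\in\cR_n\\Z_{[k]}=X,\ Z_{[k]^c}=Y}}\kappa_Z\qquad\text{and}\qquad\Delta(\kappa_Z)=\sum_{\substack{S\subseteq[n]\\Z=Z_S\oplus_SZ_{S^c}}}\kappa_{Z_S}\otimes\kappa_{Z_{S^c}}.$$
The same formulas hold with $\bk$ in place of $\kappa$.
\end{corollary}

\begin{proof}
Principal submatrices and direct sums of the representatives in Proposition \ref{NormalForm} are again representatives. Evaluate (\ref{Product}) and (\ref{Coproduct}) on them, and then apply $\ch$.
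\end{proof}

\begin{remarks}\hfill

\begin{enumerate}
\item[(a)] By (\ref{KeyIdentity}), $U(w)=(1-X(w))^{-1}$, and the customary representative $1+X(w)$ would give the same series in (\ref{Characteristic}). The advantage of $U(w)$ is that it commutes with passage to an arbitrary subword, which makes (\ref{TwoRules}) immediate. The matrix $X(w)$ does not, as one sees by deleting the third letter in the example.
\item[(b)] The two computations in Proposition \ref{Morphism} never use constancy on superclasses. Formula (\ref{Characteristic}) therefore respects (\ref{Product}) and (\ref{Coproduct}) on all class functions, and even on all functions, of the groups $\UT_n$. These larger spaces are studied in \cite{ABT}.
\end{enumerate}
\end{remarks}

\section{Appendix}

Here is the standard elimination argument for the normal form.

\begin{proof}[Proof of Proposition \ref{NormalForm}]
Multiplying $u-1$ on the left and right by elements of $\UT_n$, we may add a multiple of a row to a higher row, or a multiple of a column to a later column. Suppose that the submatrix formed by the first $j-1$ columns has at most one nonzero entry in each row and column. Use these columns to clear column $j$ in every row where they have a nonzero entry. If column $j$ is still nonzero, the row of its lowest nonzero entry vanishes in the first $j-1$ columns. That row can therefore clear the rest of column $j$ without changing earlier columns. Induction on $j$ gives existence.

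For uniqueness, let $xX=Yy$ with $X,Y\in\cR_n$ and $x,y\in\UT_n$, and suppose that $X_{ij}\neq0$. This is the only nonzero entry in column $j$ of $X$, so $X_{ij}=(xX)_{ij}=(Yy)_{ij}$. Hence row $i$ of $Y$ has a nonzero entry $Y_{il}$ with $l\leq j$, and $X_{ij}=Y_{il}\,y_{lj}$. The same reasoning, applied to $Y_{il}$ and $x^{-1}Y=Xy^{-1}$, gives $j\leq l$. Thus $l=j$ and $Y_{ij}=X_{ij}$. By symmetry, $X=Y$.
\end{proof}

\end{document}
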